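\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{exmp}{Example}

\def\leq{\leqslant}\def\geq{\geqslant}
\def\PP{\mathbb P}\def\EE{\mathbb E}\def\MM{\mathbb M}
\def\Ac{\mathcal A}\def\Bc{\mathcal B}\def\Cc{\mathcal C}\def\Dc{\mathcal D}
\def\Ec{\mathcal E}\def\Fc{\mathcal F}\def\Gc{\mathcal G}\def\Hc{\mathcal H}
\def\Ic{\mathcal I}\def\Jc{\mathcal J}\def\Nc{\mathcal N}\def\Oc{\mathcal O}
\def\Qc{\mathcal Q}\def\Rc{\mathcal R}\def\Tc{\mathcal T}\def\Zc{\mathcal Z}
\def\Lk{\mathfrak L}
\def\dg{\mathbf d}\def\mug{\bm\mu}\def\gm{\bm\gamma}
\def\dl{\bm\delta}\def\kp{\bm\kappa}\def\ag{\bm a}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\corank}{corank}
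\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Fibers of multi-graded rational maps with an arbitrary base locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the matrices of syzygies that represent the finite fibers of a rational map from $\PP^2\times\PP^1$ or $(\PP^1)^3$ to $\PP^3$. When the base locus contains a curve, explicit degrees in which these matrices are valid were known only under two hypotheses, one on the sections of the curve and one on its equations. We remove both. For $(\PP^1)^3$ we determine, in every multi-degree, the optimal region of degrees that are valid for all maps. For $\PP^2\times\PP^1$ we determine the thresholds up to a factor of two. These thresholds are quadratic. Under the hypothesis on sections alone we obtain linear thresholds, which are optimal for both sources if all partial degrees are at least three. If the curve is generically a complete intersection, we give a necessary and sufficient condition.
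\end{abstract}

\maketitle

\section{Introduction}

Many questions in geometric modeling come down to inverting a rational map. For instance, the orthogonal projections of a point $p$ onto a surface parameterized by $X=\PP^2$ or $X=\PP^1\times\PP^1$ are read from the pre-images of $p$ under a map $\Psi:X\times\PP^1\dashrightarrow\PP^3$ that sweeps out the normal lines. The syzygies of $\Psi$ of a given multi-degree fill a matrix of linear forms on $\PP^3$. If this degree is large enough, the cokernel of the matrix at $p$ is the space of functions on the linear fiber of $p$, as soon as this fiber is finite. The problem is to say how large the degree has to be.

For parameterizations of surfaces, where the base locus is finite, this problem is treated in \cite{BBC}. For maps $\Psi$ as above the base locus may contain a curve $\Cc$, and the best results we know of are those of Botbol, Bus\'e, Chardin and Yildirim \cite[Theorems 7 and 8]{BBCY}; see also the survey \cite[\S 7]{BC}. They assume that $\Cc$ has no section in certain degrees. They also assume either that three forms generate the base ideal up to saturation, or that $\Cc$ is a global complete intersection, in which case the bounds are weaker. The first alternative forces some fiber to be empty. So, for dominant maps with a base curve, only complete intersections were covered.

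In this paper we treat all maps. Theorem \ref{thm:A} makes no assumption on the base locus. For a map of degree $(d_1,d_2,d_3)$ on $(\PP^1)^3$ with all $d_i\geq2$, it says that the optimal threshold in the $i$-th degree is
$$2d_i\min_{j\neq i}d_j-1 .$$
On $\PP^2\times\PP^1$ it gives thresholds that are within a factor of two of the optimal ones, which we do not determine exactly. Theorem \ref{thm:B} gives the optimal region under the hypothesis on sections alone. Theorem \ref{thm:C} shows that the bounds of \cite[Theorem 7]{BBCY} hold, without any shift, for curves that are only generically complete intersections. It also shows that a condition on sections is then necessary.

As in \cite{BBCY}, and in the spirit of the approximation complexes of \cite{HSV}, we work with Koszul homology and relate it to the dualizing sheaf of $\Cc$. We add two tools. The first is the cross product of two syzygies of three forms. The second is a projection to a surface, where syzygies are produced by Cramer's rule; this way of bounding their degrees goes back to Hermann \cite{He}. Our extremal maps are inspired by Caviglia's ideal $(x^d,y^d,xu^{d-1}-yv^{d-1})$, which has regularity $d^2-1$ (\cite{Ca}, see also \cite[\S 4]{B+}). For general regularity bounds for curves in a single projective space, see \cite{CF}.

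The main results are stated in Section \ref{sec:main}. Section \ref{sec:koszul} reduces them to vanishing statements on $\Cc$ and proves the linear bounds. The bounds for arbitrary maps are proved in Section \ref{sec:proj}, and all the optimality statements in Section \ref{sec:sharp}. Section \ref{sec:normal} returns to orthogonal projections.

\section{Linear fibers and their matrix representations}\label{sec:main}

In this section we fix the notation, mostly following \cite{BBCY}, and we state our results.

Let $k$ be an algebraically closed field of any characteristic. Let $X$ be $\PP^2$ or $\PP^1\times\PP^1$, let $Y=X\times\PP^1$, and let $R$ be the multi-graded coordinate ring of $Y$. We write $\omega_Y=\Oc(-\kp)$, so that $\kp=(3,2)$ or $(2,2,2)$. We consider a rational map
$$\Psi=(\Psi_0:\Psi_1:\Psi_2:\Psi_3):Y\dashrightarrow\PP^3$$
given by forms without common factor, of degree $\dl=(\dg,e)$ with positive entries. Here $\dg=d$ or $\dg=(d_1,d_2)$, and in the second case we also write $d_3=e$.

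The $\Psi_i$ generate an ideal $I\subset R$ and an ideal sheaf $\Ic$. The base locus $\Bc=V(\Ic)$ has dimension at most one. Removing its isolated and embedded points leaves a Cohen--Macaulay curve $\Cc$, possibly empty. As in \cite{BBCY}, $\Cc$ has \emph{no section in degree $<(\bm0,e)$} if $H^0(\Oc_\Cc(\ag))=0$ for all $\ag\leq(-\bm1,e-1)$. Inequalities between degrees are component-wise. A \emph{vertical line} is a fiber of $Y\to X$.

\subsection{Admissible degrees}

For a closed point $p=(p_0:\dots:p_3)$ of $\PP^3$, set
$$J_p=\Big\{\sum g_ip_i \ \Big|\ \sum g_i\Psi_i=0\Big\}\subset R .$$
Then $R/J_p$ is the fiber of $\Sym_R(I)$ at $p$. The subscheme $\Lk_p\subset Y$ defined by $J_p$ is the \emph{linear fiber} of $p$. It contains the fiber of the graph of $\Psi$ over $p$, and the two agree off $\Bc$.

Let $\gm=(\mug,\nu)$ be a degree. The columns of the matrix $\MM_{\gm}$ are the coefficient vectors of the forms $\sum g_ix_i$, where $(g_0,\dots,g_3)$ runs over a basis of the syzygies with $g_i\in R_{\gm}$. Thus $\coker\MM_{\gm}(p)=(R/J_p)_{\gm}$, and there is a restriction map
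$$\rho:\coker\MM_{\gm}(p)\longrightarrow H^0(\Oc_{\Lk_p}(\gm)).$$

\begin{defn}
The degree $\gm$ is \emph{admissible} for $\Psi$ if $\rho$ is bijective for every $p$ such that $\Lk_p$ is finite. In this case, for all such $p$,
\begin{equation}\label{eq:corank}
\corank\MM_{\gm}(p)=\deg\Lk_p .
\end{equation}
\end{defn}

Let $\EE(\ag)$ be the quadrant of all degrees $\geq\ag$. We set
$$\Rc=\EE(3d-2,e-1)\cup\EE(2d-2,3e-1),\quad\text{resp.}\quad
\Rc=\bigcup_{\{a,b,c\}=\{1,2,3\}}\EE(ad_1-1,bd_2-1,cd_3-1),$$
for $X=\PP^2$, resp.\ $X=\PP^1\times\PP^1$. This is the region $\Rc_{-1}$ of \cite{BBCY}. By the K\"unneth formula,
\begin{equation}\label{eq:R}
H^i(Y,\Oc(\gm-j\dl))=0\qquad\text{for }\gm\in\Rc,\quad 0\leq j\leq3,\quad i\geq\max(j,1).
\end{equation}

\begin{defn}
A degree $\gm$ \emph{fails} for a class of maps of degree $\dl$ if \eqref{eq:corank} is false for some dominant map in the class and some $p$ with $\Lk_p$ finite. A union of quadrants, admissible for all maps in the class, is \emph{optimal} if every quadrant not contained in it contains a degree that fails.
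\end{defn}

\subsection{The main results}

The first theorem applies to every map $\Psi$.

\begin{thm}\label{thm:A}
\begin{itemize}
\item[(a)] Let $X=\PP^1\times\PP^1$ and $n_i=\min_{j\neq i}d_j$. Every degree in
$$\Rc\cap\EE(2n_1d_1-1,\,2n_2d_2-1,\,2n_3d_3-1)$$
is admissible. For every $\dl$, this region is optimal for the class of all maps.
\item[(b)] Let $X=\PP^2$. Every degree in
$$\Rc\cap\EE(2d\min(d,e)-2,\,2de-1)$$
is admissible. If $d,e\geq2$ and no degree in $\EE(\mu,\nu)$ fails for the class of all maps, then
$$\mu\geq\min(d+1,2e)(d-1)\quad\text{and}\quad\nu\geq(d+1)e-1 .$$
\item[(c)] If $\Bc$ contains no vertical line, then every degree in $\Rc\cap\EE(2de-2,e-1)$, resp.\ in $\Rc\cap\EE(2d_1e-1,2d_2e-1,e-1)$, is admissible.
\end{itemize}
\end{thm}

If all entries of $\dl$ are at least $2$, the quadrants in (a) and (b) are contained in $\Rc$. In (b), each upper bound is then at most twice the corresponding lower bound. For $d\geq2e-1$ the two bounds on $\mu$ are $2de-2$ and $2de-2e$.

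In particular, no linear bound holds for all maps. The hypothesis on sections is enough to restore one.

\begin{thm}\label{thm:B}
Assume that $\Cc$ has no section in degree $<(\bm0,e)$. Then every degree in
$$\EE(3d-2,e-1)\cup\EE(3d-3,3e-1),\quad\text{resp.}\quad\EE(3d_1-1,3d_2-1,e-1),$$
is admissible. If all entries of $\dl$ are at least $3$, this region is optimal for the class of maps satisfying the assumption.
\end{thm}

The next result applies to all reduced curves, to all local complete intersections, and to $\Cc=\emptyset$.

\begin{thm}\label{thm:C}
Assume that $\Cc$ is a complete intersection at each of its generic points, and let $\gm\in\Rc$. If
$$H^0(\Oc_\Cc(2\dl-\kp-\gm))=0,$$
then $\gm$ is admissible. If $\Psi$ is dominant, the converse holds as well.
\end{thm}

If moreover $\Cc$ has no section in degree $<(\bm0,e)$, Theorem \ref{thm:C} applies to all of $\Rc$ when $X=\PP^2$. When $X=\PP^1\times\PP^1$ it applies to
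$$\EE(3d_1-1,2d_2-1,e-1)\cup\EE(2d_1-1,3d_2-1,e-1)\cup\EE(2d_1-1,2d_2-1,3e-1).$$
These are the regions of \cite[Theorem 7]{BBCY}, and they contain those of \cite[Theorem 8]{BBCY}. By Theorem \ref{thm:B}, they are not valid for all curves without sections in degree $<(\bm 0,e)$.

\section{Koszul homology and the restriction map}\label{sec:koszul}

The aim of this section is to describe the kernel and the cokernel of $\rho$, and to deduce the linear bounds. We will often use the following fact.
\begin{itemize}
\item[$(*)$] Let $\Fc\to\Gc$ be a map of coherent sheaves with supports of dimension at most one. If its cokernel has finite length, then $H^1(\Fc)\to H^1(\Gc)$ is onto.
\end{itemize}

\subsection{An exact sequence}

Let $V=k^4$, mapped to $R_{\dl}$ by the $\Psi_i$. Fix $p$ with $\Lk_p$ finite, view it as a linear form on $V$, and set $W=\ker p$. After a change of basis, $p=(1:0:0:0)$. Let $\Ac$ be the ideal sheaf generated by $\Psi_1,\Psi_2,\Psi_3$, and let $\Jc$ be the ideal sheaf of $\Lk_p$. Then
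$$\Jc=\Ac:\Ic,\qquad \Ic/\Ac\simeq\Oc_{\Lk_p}(-\dl).$$
Hence $V(\Ac)$ has dimension at most one, and $\Ic_\Cc/\Ac$ has finite length.

For $U=V$ or $U=W$, consider the Koszul complex with terms $K_i(U)=\wedge^iU\otimes\Oc((1-i)\dl)$. Let $\Tc_U\subset\Zc_U\subset U\otimes\Oc$ be the boundaries and the cycles in $K_1(U)$, and let $\Hc_U=\Zc_U/\Tc_U$. The homology sheaves $H_i(U)$ have supports of dimension at most one. Since $\Ac$ and $\Ic$ have grade at least two, $H_i(W)=0$ for $i\geq2$ and $H_i(V)=0$ for $i\geq3$. The form $p$ gives exact sequences
\begin{equation}\label{eq:ses}
0\to\Zc_W\to\Zc_V\to\Jc\to0,\qquad \Hc_W\to\Hc_V\to\Jc/\Ac\to0 .
\end{equation}
The second follows from the first because $p(\Tc_V)=\Ac$.

The first Koszul homology of three elements generating an ideal of grade at least two is the module $\mathrm{Ext}^2$ of the quotient into the ring \cite[Theorem 1.6.16]{BH}; compare \cite[Lemma 13]{BBCY}. Sheaves of finite length on $Y$ have no $\mathcal Ext^i(-,\Oc)$ for $i\leq2$. Therefore
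\begin{equation}\label{eq:omega}
\Hc_W\simeq\mathcal Ext^2(\Oc_\Cc,\Oc)(-2\dl)=\omega_\Cc(\kp-2\dl),\qquad
H^1(\Hc_W(\gm))\simeq H^0(\Oc_\Cc(2\dl-\kp-\gm))^\vee,
\end{equation}
the second isomorphism being Serre duality on $\Cc$.

\begin{prop}\label{prop:seq}
For $\gm\in\Rc$ there is an exact sequence
$$0\to\ker\rho\to H^1(\Hc_W(\gm))\to H^1(\Hc_V(\gm))\to\coker\rho\to0 .$$
\end{prop}

\begin{proof}
Let $B_2\subset Z_2\subset K_2(U)$ be the boundaries and the cycles, and let $i\geq1$. We have $B_2=K_3(U)/K_4(U)$, so $H^{i+1}(B_2(\gm))=0$ by \eqref{eq:R}. The support of $Z_2/B_2$ has dimension at most one, so $H^{i+1}(Z_2(\gm))=0$. As $\Tc_U=K_2(U)/Z_2$, \eqref{eq:R} gives $H^i(\Tc_U(\gm))=0$. Hence
$$H^1(\Zc_U(\gm))=H^1(\Hc_U(\gm)),\qquad H^2(\Zc_U(\gm))=0 .$$
By definition, $\ker\rho$ is the cokernel of $H^0(\Zc_V(\gm))\to H^0(\Jc(\gm))$. Since $H^1(\Oc(\gm))=0$, we have $\coker\rho=H^1(\Jc(\gm))$. The long exact sequence of the first sequence in \eqref{eq:ses} concludes the proof.
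\end{proof}

\begin{rem}
By \eqref{eq:omega}, the dimensions of the two middle terms do not depend on $p$. Suppose that $\gm\in\Rc$ and $H^0(\Oc_\Cc(2\dl-\kp-\gm))=0$. Then $\gm$ is admissible as soon as $\rho$ is onto for one finite linear fiber. Under the saturation hypothesis of \cite[Theorem 7(b)]{BBCY} some linear fiber is empty, so we recover that statement.
\end{rem}

\subsection{Cross products of syzygies}

We now bound $H^1(\Hc_V(\gm))$ in terms of $\Cc$ alone.

\begin{prop}\label{prop:wedge}
Let $\gm\in\Rc$ be such that
$$H^1\big(\omega_\Cc(\gm+\kp-2\dl)\big)=0\quad\text{and}\quad H^1\big((\wedge^2\omega_\Cc)(\gm+2\kp-3\dl)\big)=0 .$$
Then $\gm$ is admissible.
\end{prop}

\begin{proof}
Fix $p$ as above and write $\psi=(\Psi_1,\Psi_2,\Psi_3)$. The first hypothesis says that $H^1(\Hc_W(\gm))=0$. By Proposition \ref{prop:seq} and \eqref{eq:ses}, it suffices to prove that $H^1((\Jc/\Ac)(\gm))=0$.

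If $a,b$ are local sections of $\Zc_W$, then $a\times b$ is a Koszul $2$-cycle. Since $H_2(W)=0$, we have $a\times b=\langle a,b\rangle\psi$ for a unique function $\langle a,b\rangle$. This defines a map $(\wedge^2\Zc_W)(\dl)\to\Oc$. Let $\Dc$ be its image.

\emph{The sheaf $\Oc/\Dc$ has finite length.} The sheaf $\Zc_W$ is reflexive of rank two, so it is locally free off a finite set. There, our map is a map of line bundles. It is an isomorphism off $V(\Ac)$, which has codimension at least two, so it is an isomorphism.

\emph{We have $\Dc\subset\Jc$.} Work at a closed point $y$. For $a,b,c\in\Zc_{W,y}$ we have
$$\langle a,b\rangle\,c=\langle c,b\rangle\,a+\langle a,c\rangle\,b ,$$
because $\Zc_W$ is torsion-free of rank two. So multiplication by $\langle a,b\rangle$ on $\Zc_{W,y}$ factors through $\Oc_y^2$. As $\Oc_y$ has depth three, $\langle a,b\rangle$ kills the local cohomology module
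$$H^2_y(\Zc_W)\simeq H^1_y(\Ac)\simeq H^0_y(\Oc/\Ac).$$
This module contains $(\Ic/\Ac)_y$, which has finite length. Hence $\langle a,b\rangle\in(\Ac:\Ic)_y=\Jc_y$.

Now let $\Dc_1\supset\Ac$ be the ideal generated by the entries of the local sections of $\Zc_W$. The local sections of $\Tc_W$ are the vectors $\psi\times c$, and $\langle\psi\times c,b\rangle=-c\cdot b$. So $\Dc_1$ is the image of $(\Tc_W\otimes\Zc_W)(\dl)$, and $\Ac\subset\Dc_1\subset\Dc\subset\Jc$. The three coordinates and the pairing induce surjections
$$\Hc_W^{\oplus3}\to\Dc_1/\Ac,\qquad(\wedge^2\Hc_W)(\dl)\to\Dc/\Dc_1 .$$
By \eqref{eq:omega}, $(*)$ and the two hypotheses, $H^1((\Dc/\Ac)(\gm))=0$. Since $\Jc/\Dc$ has finite length, $(*)$ gives $H^1((\Jc/\Ac)(\gm))=0$.
\end{proof}

\subsection{Proof of the bounds in Theorem \ref{thm:B}}

Set $\ag_0=(\bm1,1-e)$. By duality, the assumption means that $H^1(\omega_\Cc(\ag))=0$ for all $\ag\geq\ag_0$. Thus $\omega_\Cc(\ag_0+\bm1)$ is $0$-regular for the very ample bundle $\Oc(\bm1)$, hence globally generated \cite[Lecture 14]{Mu}. It follows that $(\wedge^2\omega_\Cc)(\ag)$ is a quotient of a sum of copies of $\omega_\Cc(\ag-\ag_0-\bm1)$. So its $H^1$ vanishes for $\ag\geq2\ag_0+\bm1$.

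Proposition \ref{prop:wedge} therefore applies to every $\gm\in\Rc$ such that
$$\gm\geq2\dl-\kp+\ag_0\quad\text{and}\quad\gm\geq3\dl-2\kp+2\ag_0+\bm1 .$$
These conditions amount to $\gm\geq(3d-3,e-1)$, resp.\ $\gm\geq(3d_1-1,3d_2-1,e-1)$. Intersecting with $\Rc$ gives the stated regions. \qed

\subsection{Proof of Theorem \ref{thm:C}}

The sheaf $\omega_\Cc$ is cyclic at the generic points of $\Cc$, so $\wedge^2\omega_\Cc$ has finite length. The first assertion follows from Proposition \ref{prop:wedge}.

Assume now that $\Psi$ is dominant. We claim that the points $p$ with $\Lk_p$ infinite lie in a closed set of dimension at most one. If $\Lk_p$ contains a curve not contained in $\Bc$, then the graph of $\Psi$ has an infinite fiber over $p$. The graph is an irreducible threefold, generically finite over $\PP^3$, so such points $p$ lie in a set of dimension at most one. Otherwise $\Lk_p$ contains an irreducible component of $\Cc$. Choose on each component a point $y$ at which $\Ic$ has two generators. Then $y\in\Lk_p$ if and only if $p$ factors through the two-dimensional quotient $\Ic(\dl)\otimes k(y)$ of $V$. This confines $p$ to a line, and the claim follows.

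Let $\Lk_p$ be finite. Contraction $\iota_p$ by $p$ gives an exact sequence of complexes
$$0\to K_\bullet(W)\to K_\bullet(V)\to K_{\bullet-1}(W)(-\dl)\to0 ,$$
whose connecting maps are multiplication by $\pm\Psi_0$. We have $H_2(W)=0$, and $\Psi_0$ kills $\Hc_W$ by \eqref{eq:omega}. So $\iota_p$ induces an isomorphism $H_2(V)(\dl)\simeq\Hc_W$. The middle map of Proposition \ref{prop:seq} is thereby identified with
$$\iota_p:H^1\big(H_2(V)(\gm+\dl)\big)\longrightarrow H^1(\Hc_V(\gm)).$$
The source and the target do not depend on $p$, and the map is linear in $p$. If $\gm$ is admissible, this matrix of linear forms is square, and it is invertible off a set of dimension at most one. Its determinant then vanishes on no surface of $\PP^3$, so the matrix has size zero. By \eqref{eq:omega}, $H^0(\Oc_\Cc(2\dl-\kp-\gm))=0$. \qed

\section{Vanishing along a projection to a surface}\label{sec:proj}

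In this section we prove the upper bounds in Theorem \ref{thm:A}. By Proposition \ref{prop:seq}, we have to show that $H^1(\Hc_U(\gm))=0$ for $U=V$ and for $U=W$. We fix one of these two spaces, and we denote by $\Bc_U$ its base locus.

\subsection{Syzygies from Cramer's rule}

We use the following $\PP^1$-bundles $q$ over a surface $S$, each with an associated degree $\gm_0$.
\begin{enumerate}
\item $X=\PP^1\times\PP^1$ and $q$ forgets the $i$-th factor of $Y$. The $i$-th entry of $\gm_0$ is $d_i-1$, and for $j\neq i$ its $j$-th entry is $2d_id_j-1$.
\item $X=\PP^2$, $q$ is the projection to $\PP^2$, and $\gm_0=(2de-2,e-1)$.
\item $X=\PP^2$, $S=\PP^1\times\PP^1$, and $\gm_0=(2d^2-2,2de-1)$. The map $q$ is induced by the projection of $\PP^2$ from a point $o$ such that $\{o\}\times\PP^1$ misses $\Bc_U$.
\end{enumerate}
In case (3) we replace $Y$ by its blow-up along $\{o\}\times\PP^1$, which does not affect $\Hc_U$. Every fiber of $q$ meets the exceptional divisor, so in this case no fiber lies in $\Bc_U$.

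\begin{prop}\label{prop:cramer}
Let $\Gc$ be a quotient of $\Hc_U$ and let $\gm\geq\gm_0$. Then $H^1(S,q_*(\Gc(\gm)))=0$. In particular, if the support of $\Gc$ contains no fiber of $q$, then $H^1(\Gc(\gm))=0$.
\end{prop}

\begin{proof}
Let $L=\Oc(\dl)$ and let $r$ be its degree on the fibers of $q$. In the three cases, $r=d_i$, $e$ and $d$. Let $N$ be the pull-back of $\Oc(r-1)$ from the $i$-th factor, from $\PP^1$, and from $\PP^2$ respectively. Consider the map of vector bundles on $S$
$$\phi:\Ec=U\otimes q_*N\longrightarrow\Fc=q_*(N\otimes L).$$
The bundle $\Fc$ has rank $2r$, and $\ker\phi=q_*(\Zc_U\otimes N)$. A general fiber of $q$ misses $\Bc_U$, and two coprime binary forms of degree $r$ generate all forms of degree $2r-1$. So $\phi$ is generically onto. Let $\Delta\geq0$ be the divisor defined locally by the greatest common divisor of its maximal minors.

\emph{Step 1: generators.} Cramer's rule gives a map $\wedge^{2r+1}\Ec\otimes(\det\Fc)^{-1}\to\ker\phi\subset\Ec$, whose entries are zero or, up to sign, maximal minors of $\phi$. This is the Buchsbaum--Rim map \cite[\S A2.6]{Ei}. Dividing by the equation of $\Delta$, we get a map
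$$\wedge^{2r+1}\Ec\otimes(\det\Fc)^{-1}(\Delta)\longrightarrow\ker\phi .$$
It is onto at every point of codimension one, as one sees by putting $\phi$ in Smith normal form over the local ring. Next, $\Tc_U\otimes N$ is a quotient of a sum of copies of $N\otimes L^{-1}$, which has degree $-1$ on the fibers. So $R^1q_*(\Tc_U\otimes N)=0$, and $\ker\phi$ maps onto $q_*(\Hc_U\otimes N)$.

\emph{Step 2: an annihilator.} Let $\eta\in S$ have codimension one, and let $s$ be the equation of $\Delta$ at $\eta$. Then $s$ kills $(\coker\phi)_\eta$. Since $N\otimes L$ is generated by $q^*\Fc$, it follows that, over $\eta$, the function $q^*s$ lies in the ideal generated by $U$. This ideal kills $\Hc_U$. Hence $q_*(\Hc_U\otimes N)$, modulo its largest subsheaf of finite length, is an $\Oc_\Delta$-module.

\emph{Step 3: degrees.} We choose a line bundle $P$ on $S$ and set $\Qc=\wedge^{2r+1}\Ec\otimes(\det\Fc)^{-1}\otimes P$.
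\begin{itemize}
\item In case (1), $\Ec$ is trivial and $\det\Fc$ has degrees $2d_id_j$, $j\neq i$. Take $P=\det\Fc\otimes\Oc(-1,-1)$. Then $\Qc$ is a sum of copies of $\Oc(-1,-1)$.
\item In case (2), $\Ec$ is trivial and $\det\Fc=\Oc(2de)$. Take $P=\Oc(2de-2)$. Then $\Qc$ is a sum of copies of $\Oc(-2)$.
\item In case (3), $q_*N=\bigoplus_{j=0}^{d-1}\Oc(j,0)$ and $\Fc=\bigoplus_{j=0}^{2d-1}\Oc(j,e)$. Take $P=\Oc(2d^2-d-1,2de-1)$. Then $\Qc$ is a sum of bundles $\Oc(j,-1)$ with $j\geq-1$.
\end{itemize}
In each case $N\otimes q^*P\simeq\Oc(\gm_0)$ near $\Bc_U$. In case (3) this holds because $q^*\Oc(1,0)\simeq\Oc(1,0)$ off the exceptional divisor. In each case we also have $H^2(\Qc)=0$ and $H^1(\Qc(\Delta))=0$, hence $H^1(\Qc(\Delta)|_\Delta)=0$. Steps 1 and 2, together with $(*)$, give $H^1(q_*(\Hc_U(\gm_0)))=0$.

Finally, $\Gc(\gm)$ is a quotient of a sum of copies of $\Hc_U(\gm_0)$. The kernel is supported on $\Bc_U$, which contains finitely many fibers, so its $R^1q_*$ has finite length. We conclude by $(*)$.
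\end{proof}

\subsection{Proof of the bounds in Theorem \ref{thm:A}}

The schemes $\Bc_U$ and $\Bc$ contain the same curves. So (c) follows from Proposition \ref{prop:cramer} for the projection to $X$.

For (a) and (b), recall that $R^1q_*$ commutes with restriction to fibers, since these have dimension one. By the Leray spectral sequence, $H^1(\Hc_U(\gm))=0$ provided that
\begin{equation}\label{eq:leray}
H^1(q_*(\Hc_U(\gm)))=0\quad\text{and}\quad H^1(\Hc_U|_\ell(\gm))=0\ \text{ for every fiber $\ell$ of $q$.}
\end{equation}

In (a) we may assume by symmetry that $d_1\leq d_2\leq d_3$. Then $\gm\geq(2d_1d_2-1,2d_1d_2-1,2d_1d_3-1)$. Let $q$ forget the first factor. The first condition in \eqref{eq:leray} holds by Proposition \ref{prop:cramer}. The second one depends only on the first entry of $\gm$, so we may take the other two entries as large as we like. It then follows from Proposition \ref{prop:cramer}, applied to $\Gc=\Hc_U|_\ell$ and to the projection that forgets the second factor.

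In (b), if $d\leq e$ we apply case (3) of Proposition \ref{prop:cramer} to $\Gc=\Hc_U$. If $e\leq d$, let $q$ be the projection to $\PP^2$. The first condition in \eqref{eq:leray} is case (2). The second one depends only on $\nu\geq2de-1$, and it follows from case (3) applied to $\Gc=\Hc_U|_\ell$. \qed

\section{Multiple lines and optimality of the bounds}\label{sec:sharp}

In this section we construct maps for which \eqref{eq:corank} is false just below our thresholds. Throughout, $\ell\subset Y$ is the product of a line in one factor with a point in each of the other factors.

We use two standard remarks on a subspace $\Lambda\subset R_{\dl}$. First, if $\Lambda$ defines a generically finite map, then four general elements of $\Lambda$ define a dominant map with the same set of base points. Indeed, a general center of projection misses the closure of the image. Second, if $\Lambda$ generates a vector bundle of rank at most three on $\ell$, then so do four general elements, by a dimension count.

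\subsection{Multiple lines on a smooth surface}

Let $f\in R_{\dl}$ define a surface $\Sigma$ that contains $\ell$ and is smooth along $\ell$. Assume that the conormal bundle of $\ell$ in $\Sigma$ is $\Oc_\ell(c)$ with $c\geq0$. For $m\geq1$, define a curve $D$ by $\Ic_D=(f)+\Ic_\ell^m$, and set
$$\Lambda=H^0(\Ic_D(\dl)),\qquad\Nc=\Ic_D(\dl)\otimes\Oc_\ell,\qquad b=\deg\Oc_\ell(\dl)+mc .$$
There is an exact sequence $0\to\Oc_\ell\xrightarrow{f}\Nc\to\Oc_\ell(b)\to0$.

\begin{lem}\label{lem:line}
Assume that
\begin{itemize}
\item[(i)] $\Lambda$ generates $\Ic_D(\dl)$ along $\ell$ and has no other base curve;
\item[(ii)] $\Lambda$ defines a generically finite map;
\item[(iii)] the image of $\Lambda$ in $H^0(\Oc_\ell(b))$ has dimension at least three.
\end{itemize}
Then every $\gm\in\Rc$ with $\deg\Oc_\ell(\gm)=b-2$ fails for the map given by four general elements of $\Lambda$.
\end{lem}

\begin{proof}
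This map is dominant, $\Cc=D$, and $\Ic=\Ic_D$ near $\ell$. Its general linear fiber is finite, by the claim in the proof of Theorem \ref{thm:C}. By \eqref{eq:omega} and adjunction, $\Hc_W|_\ell\simeq(\det\Nc)^{-1}=\Oc_\ell(-b)$. So $H^1(\Hc_W(\gm))\neq0$ by $(*)$.

Near $\ell$ the ideal $\Ic$ is locally a complete intersection. Hence, near $\ell$, the sheaf $\Hc_V$ is the kernel of $V\otimes\Oc_D\to\Ic_D(\dl)\otimes\Oc_D$, a vector bundle of rank two on $D$. Its restriction to $\ell$ is $E=\ker(V\otimes\Oc_\ell\to\Nc)$, of degree $-b$. By (iii), the image of $\Lambda$ in $H^0(\Nc)$ has dimension at least four, so $H^0(E)=0$. Both summands of $E$ thus have negative degree, hence degree at least $1-b$. The bundle $\Hc_V|_D$ has a filtration with quotients $E(jc)$, $0\leq j<m$, so $H^1(\Hc_V(\gm))=0$. Proposition \ref{prop:seq} gives $\corank\MM_{\gm}(p)>\deg\Lk_p$.
\end{proof}

The point of the next example is to reach the multiplicity $2n-1$ with forms of degree $n$ in the directions normal to $\ell$.

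\begin{exmp}\label{ex:P1}
Let $X=\PP^1\times\PP^1$. Let $(u:v)$ be coordinates on the first factor, and let $x,t$ be affine coordinates on the other two. Elements of $R_{\dl}$ are then polynomials of degrees at most $d_2$ in $x$ and $d_3$ in $t$, whose coefficients are binary forms of degree $d_1$. Set
$$\ell=\{x=t=0\},\qquad n=\min(d_2,d_3),\qquad m=2n-1,\qquad g=u^{d_1}x-v^{d_1}t .$$
If $n=1$, take $f=g$. Then $\Lambda$ generates $\Ic_\ell(\dl)$ everywhere and contains $ax,at,axt$ for every binary form $a$ of degree $d_1$, so (i)--(iii) hold.

If $n\geq2$, take $f=g+h$, where $h$ is a general section of the globally generated sheaf $\Ic_\ell^n(\dl)$. In $\Sigma$, the line $\ell$ has the local equation $x$ where $v\neq0$, and $t$ where $u\neq0$. Moreover, $g=-h$ on $\Sigma$. So $g$ lies in $\Ic_\ell^n\Oc_\Sigma$, and it generates this ideal at the two points $u=0$ and $v=0$ of $\ell$. Therefore $\Lambda$ contains
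$$f,\qquad gx^{n-1},\qquad gt^{n-1},\qquad ax^it^j\quad(i+j\geq m,\ i\leq d_2,\ j\leq d_3).$$
The ideal $\Ic_\ell^m\Oc_\Sigma$ is generated by the forms $ax^nt^{n-1}$ where $uv\neq0$, by $gx^{n-1}$ at $u=0$, and by $gt^{n-1}$ at $v=0$. The forms $ax^{d_2}t^{d_3}$ confine the base locus to the two surfaces $t=0$ and $x=0$. On these surfaces, $gx^{n-1}$ and $gt^{n-1}$ respectively restrict to nonzero forms that do not depend on $h$. Among the finitely many curves on which they vanish, a general $f$ contains only $\ell$. This proves (i).

The forms $ax^nt^n$, $ax^nt^{n-1}$, $ax^{n-1}t^n$ give (ii). The images of the $ax^nt^{n-1}$ in $H^0(\Oc_\ell(b))$ span a space of dimension at least two and vanish at $u=0$, while that of $gx^{n-1}$ does not vanish there. This gives (iii).

In both cases $c=d_1$ and $b=2nd_1$. So $(2nd_1-2,\mu_2,\nu)$ fails for all large $\mu_2,\nu$.
\end{exmp}

\begin{exmp}\label{ex:hor}
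Let $X=\PP^2$, with coordinates $(u:v:x)$, let $t$ be an affine coordinate on $\PP^1$, and let $d,e\geq2$. Set
$$\ell=\{x=t=0\},\qquad n=\min(d,e),\qquad m=\min(d,2e-1),\qquad g=u^{d-1}x-v^dt .$$
Note that $2\leq n\leq m\leq2n-1$. Take $f=g+h$ with $h$ general in $H^0(\Ic_\ell^n(\dl))$. Then $c=d-1$ and, as in Example \ref{ex:P1}, $\Lambda$ contains
$$f,\qquad gt^{m-n},\qquad x^mR_{(d-m,e)},\qquad x^{m-1}t\,R_{(d-m+1,e-1)} .$$
The ideal $\Ic_\ell^m\Oc_\Sigma$ is generated by the third family where $v\neq0$, and by $gt^{m-n}$ at $v=0$. The third family confines the base locus to $x=0$, where $gt^{m-n}$ restricts to a nonzero form independent of $h$. So (i) holds. The last family gives (ii). Its image in $H^0(\Oc_\ell(b))$ has dimension at least two and vanishes at $v=0$, so together with $gt^{m-n}$ it gives (iii).

Here $b-1=(m+1)(d-1)$ and $b-2\geq2d-2$. So $(\min(d+1,2e)(d-1)-1,\nu)$ fails for all large $\nu$.
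\end{exmp}

\begin{exmp}\label{ex:ver}
Let $X=\PP^2$, with coordinates $(x:y:w)$, let $(\bar t:t)$ be coordinates on $\PP^1$, and let $d\geq2$. Take $\ell=\{x=y=0\}$, $f=w^{d-1}(\bar t^{\,e}x-t^ey)$ and $m=d$. Then $c=e$ and $b=(d+1)e$. The forms of degree $\dl$ in $(x,y)^d$ generate $\Ic_\ell^d(\dl)$ and map onto $H^0(\Oc_\ell(b))$. This gives (i) and (iii). Their ratios give $y/x$ and $t/\bar t$, and $f$ involves $w$, so (ii) holds. Thus $(\mu,(d+1)e-2)$ fails for all large $\mu$.
\end{exmp}

\subsection{Thick lines with three local equations}

The next two curves have no section in degree $<(\bm0,e)$, but they are not generically complete intersections.

\begin{exmp}\label{ex:thick}
Assume that all entries of $\dl$ are at least $3$, and let $\ell=\{x=t=0\}$ be as in Example \ref{ex:P1} or Example \ref{ex:hor}. We define a curve $D$ and set $\Nc=\Ic_D(\dl)\otimes\Oc_\ell$.

If $X=\PP^1\times\PP^1$, let $\Ic_D=\Ic_\ell^2$. Then $\Oc_D$ is filtered by copies of $\Oc_\ell$. The bundle $\Nc=\Oc_\ell(d_1)^3$ has degree $b=3d_1$.

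If $X=\PP^2$, let $\Ic_D=(ux^2+v^2xt)+\Ic_\ell^3$. The conormal bundle of $\ell$ is $\Oc_\ell(-1)\oplus\Oc_\ell$. The cokernel of $(u,v^2):\Oc_\ell(-3)\to\Oc_\ell(-2)\oplus\Oc_\ell(-1)$ is $\Oc_\ell$. So the $\Ic_\ell$-adic filtration of $\Oc_D$ has quotients $\Oc_\ell$, $\Oc_\ell(-1)\oplus\Oc_\ell$ and $\Oc_\ell^2$. The sheaf $\Ic_D\otimes\Oc_\ell$ is an extension of $\Oc_\ell(-3)$ by the cokernel of the subbundle $\Oc_\ell(-4)\oplus\Oc_\ell(-3)$ in $\Ic_\ell^3/\Ic_\ell^4$. This cokernel has rank two and degree $-6+7=1$. So $\Nc$ has rank three and degree $b=3d-2$.

In both cases $H^0(\Oc_D(\ag))=0$ whenever the first entry of $\ag$ is negative. The sheaf $\Ic_D(\dl)$ is globally generated. Its sections define a generically finite map, since they include all multiples of $xt^2$, resp.\ of $xt$ when $X=\PP^1\times\PP^1$. Four general sections thus give a dominant map with $\Ic=\Ic_D$.

For general $p$ the space $W$ generates $\Nc$ generically, and $\Lk_p$ is finite. The scheme $\Lk_p\cap\ell$ has the same length as $\coker(W\otimes\Oc_\ell\to\Nc)$, namely $b$. Let $\gm$ have first entry $b-2$ and large other entries. Then $\rho$ is not onto, because $h^0(\Oc_\ell(\gm))=b-1$. It is injective by \eqref{eq:omega} and Proposition \ref{prop:seq}. So $\gm$ fails.
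\end{exmp}

\subsection{Morphisms}

Two more failures occur when $\Bc=\emptyset$.

\begin{exmp}\label{ex:CB}
Let $\Psi$ be a morphism and let $\gm=3\dl-\kp$. Here $\Jc=\Ac$, and the Koszul complex of $W$ is a resolution. It gives $H^1(\Zc_W(\gm))=0$ and $H^1(\Jc(\gm))\simeq H^3(\omega_Y)=k$. By \eqref{eq:ses}, $\rho$ is injective with a cokernel of dimension one. So $3\dl-\kp$ fails. This is the classical Cayley--Bacharach relation.
\end{exmp}

\begin{exmp}\label{ex:cover}
Let $\Psi'$ be a morphism of degree $(\dg,1)$, whose fibers have degree $N>0$. Let $\Psi$ be obtained from it by substituting $(\bar t^{\,e},t^e)$ for $(\bar t,t)$, so that $\deg\Lk_p=eN$. The ring $R$ is free over its subring generated by $\bar t^{\,e}$, $t^e$ and the coordinates of $X$. Hence the syzygies of $\Psi'$ generate those of $\Psi$. So $(R/J_p)_{(\mug,e-2)}$ is a sum of $e-1$ copies of the corresponding space for $\Psi'$ in degree $(\mug,0)$. For large $\mug$ its dimension is $(e-1)N$, by Theorem \ref{thm:C}. Thus $(\mug,e-2)$ fails for all large $\mug$.
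\end{exmp}

\subsection{End of the proofs of Theorems \ref{thm:A} and \ref{thm:B}}

For optimality, we must show that every degree $\gm$ outside the stated region is less than or equal to a degree that fails.

In Theorem \ref{thm:A}(a), if the $i$-th entry of $\gm$ is at most $2n_id_i-2$ for some $i$, we use Example \ref{ex:P1} after permuting the factors. Otherwise $\gm\geq2\dl-\bm1$ and $\gm\notin\Rc$. This forces $\gm\leq3\dl-\kp$, and we use Example \ref{ex:CB}. The lower bounds in Theorem \ref{thm:A}(b) are given by Examples \ref{ex:hor} and \ref{ex:ver}.

In Theorem \ref{thm:B}, a degree outside the region satisfies one of the following conditions.
\begin{itemize}
\item $\nu\leq e-2$. We use Example \ref{ex:cover}.
\item $\mu\leq3d-4$, resp.\ $\mu_i\leq3d_i-2$ for $i=1$ or $i=2$. We use Example \ref{ex:thick}.
\item $X=\PP^2$ and $\gm\leq(3d-3,3e-2)$. We use Example \ref{ex:CB}. \qed
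\end{itemize}

\section{Orthogonal projection onto a rational surface}\label{sec:normal}

We close with the case $e=1$, which covers the congruences of normal lines of \cite[\S 2]{BBCY}. In this application one wants to take $\nu=0$, so that the computation takes place on $X$. Theorem \ref{thm:A}(c) gives the following.

\begin{cor}
Let $\Psi$ have degree $(\dg,1)$, and assume that $\Bc$ contains no vertical line. If $X=\PP^2$, then $(3d-2,0)$ is admissible. If $X=\PP^1\times\PP^1$, then $(3d_1-1,2d_2-1,0)$ and $(2d_1-1,3d_2-1,0)$ are admissible. The same holds for all larger degrees.
\end{cor}

This replaces the genericity assumption of \cite[Corollary 21]{BBCY} by an explicit condition, and it lowers the degree for tensor-product surfaces. For a general rational surface of bi-degree $(a_1,a_2)$ we have $\dg=(3a_1-2,3a_2-2)$, and the base curve lies in a fiber of $Y\to\PP^1$ by \cite[Lemma 2]{BBCY}. One may therefore take $\mug=(9a_1-7,6a_2-5)$ instead of $(9a_1-7,7a_2-5)$. For a bi-cubic surface, the matrix has $294$ rows instead of $357$.

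\end{document}
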